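\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=25pt}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{clm}{Claim}
\newtheorem{con}{Conjecture}
\newtheorem{summary}{Reduction}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\La{\Lambda}
\def\la{\lambda}
\def\eps{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title{On directions in three-space and the discrete Fuglede and Pompeiu problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Fuglede's conjecture in $\Z_p^3$ through a Pompeiu problem for functions with values modulo $p$. We prove that the directions determined by $n$ points in three-space, not concentrated on a line or a plane, lie on no algebraic curve of degree at most $c\sqrt n$. This holds over every field (with size restrictions in positive characteristic), and it is sharp up to the constant. We deduce that if a spectral set of $n$ points does not tile $\Z_p^3$, then all its moments of degree at most $c\sqrt n$ vanish modulo $p$. In particular, such a set is contained in the union of a surface of bounded degree and a curve of degree $O(\sqrt n)$. The constants are independent of $p$ and $n$.
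\end{abstract}

\section{Introduction}

This article concerns the discrete forms of two questions from analysis, Fuglede's conjecture and the Pompeiu problem, in three-dimensional spaces over prime fields. We link them by a question on the directions determined by a finite set.

Pompeiu \cite{P1929} asked when a function is determined by its integrals over the congruent copies of a fixed set. Fuglede \cite{F1974} conjectured that a domain has an orthogonal basis of exponentials exactly when it tiles by translations. Kiss, Malikiosis, Somlai and Vizer \cite{KMSV} used the relation between the finite versions of these problems to prove Fuglede's conjecture in $\Z_{p^nq^2}$, and they gave a short proof for $\Z_p^2$.

For odd $p$, spectral sets tile in $\Z_p^2$ and need not tile in $\Z_p^4$. Dimension three is open. The planar proof rests on the fact that more than $p$ points determine every direction. In dimension three the sets in question have fewer than $p^2$ points and may miss most directions, so a substitute for this fact is needed.

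Our main contribution is a sharp algebraic substitute: the directions of $n$ points do not lie on a curve of degree $c\sqrt n$ (Theorem \ref{thmdir}). It gives Fuglede's conjecture in $\Z_p^3$, for all primes and all cardinalities, outside an algebraically degenerate family of sets (Theorem \ref{thmmain}). We do not prove the conjecture for that family, so the full conjecture in $\Z_p^3$ remains open.

\medskip

\textbf{Structure of the paper.} Section \ref{sec2} presents the problems, the earlier work and our results, and connects the problems. In Section \ref{sec3} we describe the sets on which all polynomials of low degree sum to zero. Section \ref{sec4} lists the basic properties of a spectral set that does not tile, and Section \ref{sec5} contains the incidence estimates that we need. The two theorems are proved in Section \ref{sec6}. The Appendix gives examples showing the limits of the method.

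\section{Fuglede and Pompeiu problem}\label{sec2}

\subsection{Fuglede's conjecture over prime fields}

Let $p$ be a prime and $\xi_p=e^{2\pi i/p}$. We identify $\Z_p$ with the field $\F_p$. Curves and surfaces are always taken over an algebraic closure, and they may be reducible.

\begin{de}
A nonempty set $S\subseteq\Z_p^k$ is \emph{spectral}, with \emph{spectrum} $\La\subseteq\Z_p^k$, if $|\La|=|S|$ and
\begin{equation}\label{eqorth}
\sum_{s\in S}\xi_p^{(\la-\la')\cdot s}=0\qquad\text{for all distinct }\la,\la'\in\La .
\end{equation}
The set $S$ \emph{tiles} if there is a set $T$ such that each element of $\Z_p^k$ is $s+t$ for exactly one pair $(s,t)\in S\times T$.
\end{de}

Condition \eqref{eqorth} says that $|S|^{-1/2}(\xi_p^{\la\cdot s})$ is a unitary matrix. Hence $S$ is also a spectrum of $\La$.

Tao's counterexample \cite{T2004} in $\R^5$ comes from a spectral set in $\Z_3^5$ that does not tile. Such sets exist in $\Z_p^4$ for every odd $p$, by Aten et al.\ \cite{Aten} and Ferguson and Sothanaphan \cite{FS}. Iosevich, Mayeli and Pakianathan \cite{IMP} proved that there are none in $\Z_p^2$. Every tile of $\Z_p^3$ is spectral \cite{Aten}, which leaves the following problem.

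\begin{con}\label{con}
Every spectral subset of $\Z_p^3$ tiles.
\end{con}

This is known for $p\le7$ \cite{Aten,Bir,FMV}. A counterexample has $mp$ points with $1<m<p$ \cite{Aten}, and Malikiosis \cite{Mal} excluded the range $p^2-p\sqrt p+\sqrt p<|S|<p^2$ by linear programming. Our result restricts the shape of a counterexample, whatever its size.

\begin{Thm}\label{thmmain}
There are absolute constants $c,C>0$ with the following property. Let $p$ be a prime, and let $S\subseteq\Z_p^3$ be a spectral set of $n$ points that does not tile. Then
\begin{enumerate}[(a)]
\item $\sum_{s\in S}f(s)=0$ in $\F_p$ for every $f\in\F_p[x_1,x_2,x_3]$ of degree at most $c\sqrt n$;
\item $S$ is contained in the union of a surface of degree at most $C$ and a curve of degree at most $C\sqrt n$.
\end{enumerate}
\end{Thm}

Part (a) imposes on the order of $n^{3/2}$ congruences on the $3n$ coordinates of $S$. Here is a concrete consequence.

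\begin{cor}\label{corbox}
Suppose that a spectral set $S\subseteq\Z_p^3$ lies on three surfaces with finite intersection, whose degrees add up to at most $c\sqrt{|S|}$. Then $S$ tiles. In particular, this holds if $S\subseteq A_1\times A_2\times A_3$ with $|A_1|+|A_2|+|A_3|\le c\sqrt{|S|}$.
\end{cor}

\subsection{Pompeiu problem}

As in \cite{KMSV}, a set $S$ is called \emph{non-Pompeiu with respect to} a nonzero function $f$ if $\sum_{s\in S}f(s+x)=0$ for every $x$. For complex valued functions it is enough to consider characters. In characteristic $p$ the group $\Z_p^3$ has no nontrivial characters, and polynomials take their place.

\begin{de}
The \emph{Pompeiu degree} $d(S)$ of a nonempty set $S\subseteq\Z_p^3$ is the least degree of a polynomial $f$ over $\F_p$ with $\sum_{s\in S}f(s)\ne0$.
\end{de}

This number is finite, because every function $\F_p^3\to\F_p$ is a polynomial. It does not change if we allow coefficients in $\overline{\F}_p$. Translation preserves degrees, so $S$ is non-Pompeiu with respect to every nonzero polynomial of degree less than $d(S)$.

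\subsection{Directions}

Let $\F$ be a field and $S\subseteq\F^3$ a finite set. A \emph{secant} of $S$ is a line containing at least two of its points. The directions of the secants form a subset of the projective plane $\PP^2$. The classical theorems of R\'edei, Megyesi and Sz\H{o}nyi \cite{Redei,Szonyi} bound the number of directions of a planar set from below. We need a lower bound for the degree of a curve containing the directions of a set in space. In statements about a general field, $p$ denotes the characteristic, with $p=\infty$ in characteristic zero.

\begin{Thm}\label{thmdir}
There is an absolute constant $c>0$ with the following property. Let $S\subseteq\F^3$ be a nonempty set of $n\le p^2$ points, with at most $\sqrt n$ on any line and at most $\min(p,n/2)$ on any plane. Then no nonzero homogeneous polynomial of degree at most $c\sqrt n$ vanishes on $S-S$.
\end{Thm}

The order $\sqrt n$ is best possible; see the Appendix. Counting directions does not give this bound. Indeed, $n$ points may determine only $O(n)$ directions, while a curve of degree $e$ may have about $ep$ points over $\F_p$.

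For the nonlinear components of the curve we adapt the idea that Ellenberg, Solymosi and Zahl \cite{ESZ} used to count tangencies between curves of bounded degree. The case of a conic is also close to Rudnev's point--plane theorem \cite{Rudnev}. Here the degree grows with $n$, and the correct dependence on it is the main issue. We obtain it by using heights over the function field of the curve. The last step is a multiplicity estimate for a squarefree polynomial along parallel lines; such an estimate also appears in Lewko's proof \cite{Lewko} of the Szemer\'edi--Trotter theorem over arbitrary fields. We use Lewko's theorem itself to handle linear components and collinear points.

\subsection{Connection of the problems}

Since $1+x+\dots+x^{p-1}$ is the minimal polynomial of $\xi_p$, for $\mu\ne0$ we have
\begin{equation}\label{eqequi}
\sum_{s\in S}\xi_p^{\mu\cdot s}=0\quad\Longleftrightarrow\quad
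\text{every plane $\mu\cdot x=t$ contains $|S|/p$ points of $S$.}
\end{equation}
Passing from such a condition to power sums is a standard device in direction problems, see \cite{LS}.

\begin{prop}\label{propconn}
Let $S\subseteq\Z_p^3$ have spectrum $\La$, with $|S|\ge2$ and $d(S)\le p-2$. Then a nonzero homogeneous polynomial of degree $d(S)$ vanishes on $\La-\La$.
\end{prop}

\begin{proof}
Put $d=d(S)$. By \eqref{eqorth} and \eqref{eqequi} we have $|S|=mp$ for an integer $m$, so $d\ge1$. Consider
\[
P(\mu)=\sum_{s\in S}(\mu\cdot s)^d=\sum_{|\alpha|=d}\frac{d!}{\alpha!}\Big(\sum_{s\in S}s^\alpha\Big)\mu^\alpha .
\]
One of the inner sums is nonzero and $d<p$, so $P$ is a nonzero polynomial. Clearly $P(0)=0$. For $0\ne\mu\in\La-\La$, \eqref{eqequi} gives $P(\mu)=m\sum_{t\in\F_p}t^d=0$.
\end{proof}

\section{Pompeiu problem for polynomials}\label{sec3}

In this section we describe the sets of large Pompeiu degree. The first lemma is a form of the Cayley--Bacharach theorem; compare \cite{CP}. We include its proof by the classical B\'ezoutian argument.

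\begin{lem}\label{lemCB}
Let $F_1,\dots,F_k$ be nonconstant polynomials in $k$ variables over an algebraically closed field. Let $Z$ be a finite set of common zeros, and let $w$ be a function on $Z$ such that $\sum_{x\in Z}w(x)f(x)=0$ whenever $\deg f\le\sum_i(\deg F_i-1)$. If $s\in Z$ is an isolated common zero of $F_1,\dots,F_k$, then $w(s)=0$.
\end{lem}

\begin{proof}
Write $F_i(y)-F_i(x)=\sum_jM_{ij}(x,y)(y_j-x_j)$ with $\deg M_{ij}<\deg F_i$, and put $B=\det(M_{ij})$. By hypothesis, $\sum_{x\in Z}w(x)B(x,y)=0$ identically in $y$.

Let $A$ be the local ring at $s$, in the variables $y$, modulo $(F_1,\dots,F_k)$. For $x\in Z$, Cramer's rule gives $B(x,y)(y_j-x_j)=0$ in $A$ for all $j$. If $x\ne s$, then some $y_j-x_j$ is a unit, so $B(x,y)=0$ in $A$. Thus $w(s)B(s,y)=0$ in $A$. As $s$ is isolated, the $F_i$ form a regular sequence at $s$. The determinant of a matrix expressing such a sequence in terms of the local coordinates generates the socle of the quotient \cite[Corollary 2.3.10]{BH}. Hence $B(s,y)\ne0$ in $A$, and $w(s)=0$.
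\end{proof}

\begin{prop}\label{propstruct}
Let $S\subseteq\Z_p^3$ have $n\geq1$ points, and let $t$ be a positive integer with $7t\le d(S)$ and $\binom{t+3}{3}>n$. Then $S$ is contained in the union of a surface of degree at most $6n/t^2$ and a curve of degree at most $n/(2t)$. Either may be empty.
\end{prop}

\begin{proof}
Let $I_k$ be the space of polynomials over $\overline{\F}_p$ of degree at most $k$ that vanish on $S$. Its codimension is at most $n$, so $I_t\ne0$. Let $X$ be the greatest common divisor of the elements of $I_t$, and put $\sigma=\deg X$. Then
\[
n\ge\binom{t+3}{3}-\binom{t-\sigma+3}{3}=\sum_{j=t-\sigma+1}^{t}\binom{j+2}{2}
\ge\frac{\sigma}{t+1}\binom{t+3}{3}\ge\frac{\sigma t^2}{6}.
\]
We take $\{X=0\}$ as the surface, and we may assume that $S_0=S\setminus\{X=0\}$ is nonempty.

The space $X^{-1}I_t$ has no common factor, so it contains two coprime polynomials $F_1,F_2$. They vanish on $S_0$ and define a curve. Let $Y$ be the union of those irreducible components of this curve on which all of $I_{4t}$ vanishes. Choose a nonzero $F_3\in I_{4t}$ that vanishes identically on no other component. A point of $S_0\setminus Y$ would be an isolated common zero of $F_1,F_2,F_3$. This contradicts Lemma \ref{lemCB} with $Z=S_0$ and $w=X$, because $\sigma+\sum_i(\deg F_i-1)<7t\le d(S)$. Therefore $S_0\subseteq Y$.

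Let $h(k)$ be the dimension of the space of restrictions to $Y$ of polynomials of degree at most $k$. By the definition of $Y$ we have $h(4t)\le n$. A general plane $H$ meets $\{F_1=F_2=0\}$ in a finite set, and it meets $Y$ in $\deg Y$ distinct points. By Lemma \ref{lemCB} applied in $H$, every function on $Y\cap H$ is given by a polynomial of degree at most $2t-2$. Multiplication by the equation of $H$ is injective on polynomial functions on $Y$, and its image vanishes on $Y\cap H$. Hence $h(k)-h(k-1)\ge\deg Y$ for $k>2t$. Summing up to $k=4t$ gives $2t\deg Y\le n$.
\end{proof}

\section{Reduction (of Fuglede's conjecture)}\label{sec4}

The following facts are known \cite{Aten,FMV}. They show that Theorem \ref{thmdir} applies to any counterexample and to its spectrum.

\begin{summary}\label{red}
Let $S\subseteq\Z_p^3$ be a set of $n$ points with spectrum $\La$, and suppose that $S$ does not tile. Then
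\begin{enumerate}[(a)]
\item $n=mp$ with $2\le m\le p-1$;
\item each of $S$ and $\La$ has at most $p\le n/2$ points on any plane;
\item each of $S$ and $\La$ has at most $m<\sqrt n$ points on any line.
\end{enumerate}
\end{summary}

\begin{proof}
Suppose that every direction in a subspace $W$ is the direction of a secant of $S$. By \eqref{eqequi} and the symmetry between $S$ and $\La$, the Fourier transform of $1_\La$ vanishes on $W\setminus\{0\}$. So $\La$ meets all cosets of $W^\perp$ equally, and $|W|$ divides $n$. The same holds with $S$ and $\La$ interchanged.

(a) We have $1<n<p^3$, and $p\mid n$ by \eqref{eqequi}. If $n=p$, then $S$ meets each of $p$ parallel planes once, so it tiles. By the observation above with $W=\Z_p^3$, some direction is not that of a secant. Hence $n\le p^2$. If $n=p^2$, then $S$ meets every line of this direction once, so it tiles.

(b) More than $p$ points in a plane determine all of its directions. This would give $p^2\mid n$.

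(c) Let $\ell$ be a line with direction vector $u$. Since $n>p$, there are distinct $\la,\la'\in\La$ with $(\la-\la')\cdot u=0$. So $\ell$ lies in a plane $(\la-\la')\cdot x=t$, which contains exactly $m$ points of $S$. The argument for $\La$ is the same.
\end{proof}

\section{Preliminary lemmas}\label{sec5}

From now on $\F$ is algebraically closed. We write $A\ll B$ or $A=O(B)$ if $A\le CB$ with an absolute constant $C$. We use the following result.

\begin{Thm}[Lewko \cite{Lewko}]\label{thmST}
The number of incidences between $N$ points and $L$ lines in $\F^2$ is
\[O\big((NL)^{2/3}+N+L+NL/p\big).\]
\end{Thm}

Since $\F$ is infinite, a general projection gives the same bound for points and lines in $\PP^3$. The next lemma collects the usual consequences. Part (c) is Beck's theorem \cite{Beck} in this setting.

\begin{lem}\label{lemST}
There are absolute constants $C_0,\beta>0$ such that the following hold for any $N\ge1$ points of $\PP^3$.
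\begin{enumerate}[(a)]
\item If $j\ge C_0(1+N/p)$, then the lines containing at least $j$ of the points have $O(N^2/j^2+N)$ incidences with them.
\item If $N\le p$ and $j\ge2C_0$, then $O(N^2/j+NJ)$ pairs of the points lie on lines containing between $j$ and $J$ of them.
\item If $N\le p$, then either at least $\beta N$ of the points are collinear, or the points have at least $\beta N^2$ secants.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If there are $L$ such lines and $I$ incidences, then $L\le I/j$. For large $C_0$, the last two terms in Theorem \ref{thmST} contribute at most $I/2$. Thus $I\ll(NI/j)^{2/3}+N$, which gives the claim.

(b) By (a), the lines containing between $i$ and $2i$ points carry $O(N^2/i+Ni)$ pairs. Sum over $i=j,2j,4j,\dots$ up to $J$.

(c) Fix $j$ so large that (b) with $J=N/j$ gives at most $N^2/4$ ordered pairs. If $N\geq2$ and no line contains more than $N/j$ points, then at least $N^2/4$ ordered pairs lie on lines with fewer than $j$ points. So we may take $\beta=1/(4j^2)$.
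\end{proof}

When $n$ is much larger than $p$, part (b) does not apply to $S$ itself. We get around this by counting triangles one plane at a time.

\begin{lem}\label{lemlines}
Let $S\subseteq\F^3$ have $n$ points, at most $\sqrt n$ on any line and at most $p$ on any plane. Then the number of ordered pairs of distinct points of $S$ that lie on a line with at least $j$ points of $S$ is $O(n^2j^{-1/6})$.
\end{lem}

\begin{proof}
We may assume that $j$ is large and $j\le\sqrt n$. Call a line \emph{rich} if it contains at least $j$ points of $S$. Call two distinct points of $S$ \emph{adjacent} if they span a rich line. Let $\deg x$ be the number of points adjacent to $x$, and write $\sum_x\deg x=\eta n^2$. A \emph{triangle} is an ordered triple of pairwise adjacent points that are not collinear.

For a rich line $\ell$ put $|\ell|=|\ell\cap S|$ and $w(\ell)=\sum_{x\in\ell\cap S}\deg x$. Then
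\[
\sum_\ell(|\ell|-1)w(\ell)=\sum_x(\deg x)^2\ge\eta^2n^3,\qquad\sum_\ell(|\ell|-1)^2\le\eta n^2 .
\]
The Cauchy--Schwarz inequality gives $\sum_\ell w(\ell)^2\ge\eta^3n^4$. Let $\nu(s,\ell)$ be the number of points of $\ell\cap S$ adjacent to $s$. Since $\sum_s\nu(s,\ell)=w(\ell)$, we obtain $\sum_{s,\ell}\nu(s,\ell)^2\ge\eta^3n^3$. The last sum counts the quadruples $(s,\ell,x,x')$ in which $x,x'\in\ell\cap S$ are adjacent to $s$. At most $n^3/(j-1)$ of them have $x=x'$. At most $n^{5/2}\le n^3/j$ have $x\ne x'$ and $s\in\ell$. The others correspond to triangles. So the number $T$ of triangles satisfies
\begin{equation}\label{eqtri}
\eta^3n^3\le T+O(n^3/j).
\end{equation}

Now fix a plane $\pi$ that contains a triangle. Let $\ell_0$ be a line in $\pi$ with the largest number of points of $S$, and put $Y=(S\cap\pi)\setminus\ell_0$ and $y=|Y|$. Every line in $\pi$ misses at least $y$ points of $S\cap\pi$, so $\pi$ contains at least $y^3$ non-collinear ordered triples from $S$. Every rich line $\ell\ne\ell_0$ in $\pi$ contains at least $j-1$ points of $Y$. In particular $j-1\le y\le p$.

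A point of $Y$ lies on at most $y/(j-2)$ rich lines in $\pi$, so it is adjacent to at most $y/(j-2)$ points of $\ell_0$. Every triangle in $\pi$ has a vertex in $Y$. Hence $O(y^3/j)$ of them have a vertex on $\ell_0$.

Consider the triangles inside $Y$. By inclusion--exclusion, at most $\sqrt y$ lines contain $2\sqrt y$ or more points of $Y$. These lines form $O(y^{3/2})$ triangles. Each remaining triangle has a side with between $j-1$ and $2\sqrt y$ points of $Y$. By Lemma \ref{lemST}(b), there are $O(y^3/j+y^{5/2})$ of them.

Thus $\pi$ contains $O(y^3/\sqrt j)$ triangles. A non-collinear triple lies in only one plane, so $T\ll n^3/\sqrt j$. Now \eqref{eqtri} gives $\eta\ll j^{-1/6}$.
\end{proof}

The next lemma is a bound for rich planes, in the spirit of the real estimates of Elekes and T\'oth \cite{ET}.

\begin{lem}\label{lemplanes}
There is an absolute constant $C_1$ with the following property. Let $S$ be as in Lemma \ref{lemlines}, with $n\le p^2$, and let $k\ge C_1\sqrt n$. Let $\Pi$ be a set of $N$ planes, each containing between $k$ and $2k$ points of $S$, such that every point of $S$ lies on at most $p$ of them. Then
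\[N\ll n^{5/2}/k^3+n/k .\]
\end{lem}

\begin{proof}
Let $r(s)$ be the number of planes of $\Pi$ through $s$, and put $r_0=Nk/(2n)$. We may assume that $r_0$ exceeds a large constant, since otherwise $N\ll n/k$. The points with $r(s)\ge r_0$ contribute at least $Nk/2$ to $\sum_sr(s)$. Apply Lemma \ref{lemST}(c), in the dual space, to the planes through such a point. We find that $s$ is of one of two types:
\begin{enumerate}[(i)]
\item at least $\beta r(s)^2$ lines through $s$ are intersections of two planes of $\Pi$;
\item some line $\ell_s$ through $s$ lies in at least $\beta r(s)$ planes of $\Pi$.
\end{enumerate}
One of the types contributes at least $Nk/4$ to $\sum_sr(s)$.

Suppose that it is type (i). By Cauchy--Schwarz, there are $\gg N^2k^2/n$ incidences between $S$ and the intersection lines. A plane of $\Pi$ contains fewer than $N$ of these lines and at most $\min(2k,p)$ points of $S$. Theorem \ref{thmST}, applied in each plane, gives
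\[
N^2k^2/n\ll N\big((kN)^{2/3}+k+N\big).
\]
For large $C_1$ the last term is absorbed by the left side. Hence $N\ll n^3/k^4+n/k$, which is enough because $k\ge\sqrt n$.

Suppose that it is type (ii). In the dual space, $\Pi$ is a set of $N$ points and each $\ell_s$ is a line containing at least $\beta r_0$ of them. Since $r_0$ is large and $r_0\ge C_1N/(2p)$, Lemma \ref{lemST}(a) applies when $C_1$ is large. A given line is $\ell_s$ for at most $\sqrt n$ points $s$. Therefore
\[
Nk\ll\sqrt n\,(N^2/r_0^2+N)=4n^{5/2}/k^2+N\sqrt n .
\]
Again the last term is absorbed, and $N\ll n^{5/2}/k^3$.
\end{proof}

\section{Proof of Theorems \ref{thmdir} and \ref{thmmain}}\label{sec6}

We begin with the central case, that of an irreducible curve. It does not use Section \ref{sec5}.

\begin{lem}\label{lemcurve}
Let $\Gamma\subseteq\PP^2$ be an irreducible curve of degree $g$, where $2\le g<p$. Let $S\subseteq\F^3$ have $n<p^2/4$ points. Then at most $4gn^{3/2}+10g^2n$ secants of $S$ have their direction on $\Gamma$.
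\end{lem}

\begin{proof}
Put $\Delta=4g\sqrt n+10g^2$, and suppose that there are more than $\Delta n$ such secants. Repeatedly delete a point that lies on fewer than $\Delta$ such secants of the current set. Each step destroys fewer than $\Delta$ of them, so we end with a nonempty set $S'$. Every point of $S'$ lies on at least $\Delta$ secants of $S'$ with direction on $\Gamma$. Put $\nu=|S'|$ and $r=\lfloor2\sqrt\nu\rfloor$. Since $\nu>\Delta>40$, we have
\begin{equation}\label{eqr}
12\le r\le\nu/3\qquad\text{and}\qquad r<p .
\end{equation}

Choose linear coordinates in which the points of $S$ have distinct first coordinates. Every secant then has a direction vector $(1,a_0,b_0)$. Let $G(a,b)=0$ be the equation of $\Gamma$ in this chart, and let $K=\F(a,b)$ be the function field of $\Gamma$. Since $2\le g<p$, the partial derivative $G_b$ is nonzero in $K$. Put $b'=db/da=-G_a/G_b$. We project $S'$ along the generic direction of $\Gamma$, that is, we consider the points
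\[
P_s=(s_2-as_1,\ s_3-bs_1)\in K^2\qquad(s\in S').
\]
For distinct $s,s'\in S'$, write $s'-s=\tau(1,a_0,b_0)$ with $\tau\ne0$. Then
\begin{equation}\label{eqdiff}
P_{s'}-P_s=-\tau(a-a_0,\ b-b_0).
\end{equation}

Let $v$ run over the normalized valuations of $K/\F$, so that $\sum_vv(f)=0$ for $f\in K^*$. Put
\[
\eps_v=\max(0,-v(a),-v(b)),\qquad\eps'_v=\max(0,-v(b')).
\]
Intersecting $\Gamma$ with the line at infinity gives $\sum_v\eps_v=g$. As $b'$ is a quotient of polynomials of degree less than $g$, we also have $\sum_v\eps'_v\le g^2$. For a nonzero $R=\sum c_{ij}y^iz^j\in K[y,z]$ define
\[
v(R)=\min_{i,j}\big(v(c_{ij})-(i+j)\eps_v\big),\qquad\hgt(R)=-\sum_vv(R).
\]
By Gauss's lemma, $\hgt$ is additive on products. It is nonnegative, as one sees from any nonzero coefficient.

\begin{clm}
There is a nonzero squarefree $R\in K[y,z]$ that vanishes at all $P_s$, with $\deg R\le r$ and $\hgt(R)\le4g\sqrt n+g^2$.
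\end{clm}

\begin{proof}[Proof of Claim]
Let $L_h\subseteq K$ consist of the polynomials in $a,b$ of degree at most $h$. For $h\ge g$ we have $\dim_\F L_h=gh-g(g-3)/2$, so $\dim L_{2r+g}<2\dim L_{r+g}$. We look for $R$ of degree at most $r$ with coefficients in $L_{r+g}$. The values $R(P_s)$ lie in $L_{2r+g}$, and $\binom{r+2}{2}>2\nu$. So there are more unknowns than linear equations over $\F$, and a nonzero solution exists. It has $v(R)\ge-(2r+g)\eps_v$ for all $v$, whence $\hgt(R)\le g(2r+g)$. Replacing $R$ by the product of its distinct irreducible factors increases neither the degree nor the height.
\end{proof}

Let $D=\partial_y+b'\partial_z$. This is a $K$-linear derivation of $K[y,z]$.

\begin{clm}\label{clm2}
$(D^iR)(P_s)=0$ for all $s\in S'$ and $0\le i\le7$.
\end{clm}

\begin{proof}[Proof of Claim]
We use induction on $i$. Let $1\le i\le7$, and assume that $T=D^{i-1}R$ vanishes at all the points $P_s$. Fix $s\in S'$ and put $f=(DT)(P_s)$. Both coordinates of $P_s$ have valuation at least $-\eps_v$, so
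\begin{equation}\label{eqall}
v(f)\ge v(R)-i\eps'_v\qquad\text{for every }v .
\end{equation}

By B\'ezout's theorem, $G_b$ vanishes at fewer than $g^2$ points of $\Gamma$. So at least $\Delta-g^2$ secants $ss'$ of $S'$ have a direction $(1,a_0,b_0)$ on $\Gamma$ with $G_b(a_0,b_0)\ne0$. These directions are distinct smooth points of $\Gamma$. Let $v$ be the valuation at one of them. Then $\eps_v=\eps'_v=0$, the function $a-a_0$ is a uniformizer, and $b-b_0\equiv b'(a-a_0)$ modulo $(a-a_0)^2$. The coefficients of $T$ have valuation at least $v(R)$. By \eqref{eqdiff} and Taylor expansion,
\[
0=T(P_{s'})-T(P_s)=-\tau(a-a_0)f+E,\qquad\text{where }v(E)\ge v(R)+2 .
\]
Hence $v(f)\ge v(R)+1$, which improves \eqref{eqall} by one at each of these valuations. If $f\ne0$, then
\[
0=\sum_vv(f)\ge-\hgt(R)-7g^2+(\Delta-g^2)\ge g^2 ,
\]
a contradiction. So $f=0$.
\end{proof}

Write $R=R_1R_2$, where $R_2$ is the product of the irreducible factors annihilated by $D$. No irreducible factor of $R_1$ divides its own image under $D$. As $R_1$ is squarefree, $R_1$ and $DR_1$ are coprime. Since $r<p$, the factor $R_2$ is a polynomial in $z-b'y$.

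The form $z-b'y$ takes distinct values at the points $P_s$. Otherwise \eqref{eqdiff} would give $b-b_0=b'(a-a_0)$ for some $a_0,b_0\in\F$, so $\varphi=(b-b_0)/(a-a_0)$ would have derivative zero. But $\varphi$ is not constant, because $\Gamma$ is not a line, and $[K:\F(\varphi)]\le g<p$. Thus $K/\F(\varphi)$ is separable and $d\varphi\ne0$.

It follows that $R_2(P_s)\ne0$ for at least $\nu-r$ points $s$. At each of them, Claim \ref{clm2} and $p>7$ show that $R_1(P_s+\theta(1,b'))\in K[\theta]$ is divisible by $\theta^8$. The corresponding restriction of $DR_1$ is then divisible by $\theta^7$. So $R_1$ and $DR_1$ have intersection multiplicity at least $7$ at $P_s$. By B\'ezout's theorem and \eqref{eqr},
\[
\tfrac{14}{3}\nu\le7(\nu-r)\le r^2\le4\nu ,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdir}]
The hypotheses are preserved when we pass to the algebraic closure. By decreasing $c$ we may assume that $n$ exceeds any given constant, since a nonzero form of degree $0$ vanishes nowhere. Suppose that all directions of $S$ lie on a curve of degree $e\le c\sqrt n$, where $c<1$. Note that $e<p$.

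We count the $n(n-1)$ ordered pairs of distinct points of $S$. By Lemma \ref{lemlines}, there is an absolute constant $j$ such that at most $n^2/10$ pairs lie on lines with at least $j$ points of $S$. The other pairs fall into the following two classes.

\vspace{3mm}\noindent\fbox{The direction lies on a nonlinear component.}
Split $S$ into ten parts of nearly equal size. Every secant of $S$ is a secant of the union of two parts, and such a union has fewer than $n/4\le p^2/4$ points. Apply Lemma \ref{lemcurve} to each union and each nonlinear component. This gives $O(en^{3/2}+e^2n)=O(cn^2)$ secants, and hence $O(cj^2n^2)$ pairs.

\vspace{3mm}\noindent\fbox{The direction lies on a linear component.}
Call a plane \emph{special} if its line at infinity is a component of the curve. Each pair of this class lies in a special plane, and each point lies on at most $e$ special planes. Let $M\ge C_1$ be an integer.

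The special planes with fewer than $M\sqrt n$ points of $S$ carry at most $eMn^{3/2}\le cMn^2$ pairs.

By Lemma \ref{lemplanes}, for $k\ge M\sqrt n$ the special planes with between $k$ and $2k$ points carry $O(n^{5/2}/k+nk)$ pairs. Summing over dyadic $k$, those with between $M\sqrt n$ and $n/M$ points carry $O(n^2/M)$ pairs. We fix $M$ so that this is at most $n^2/10$.

Finally, consider the planes with more than $n/M$ points. Two of them share at most $\sqrt n$ points of $S$. For large $n$, inclusion--exclusion shows that there are fewer than $2M$ of them, and that their numbers of points add up to at most $n+2M^2\sqrt n$. Each has at most $n/2$ points, so together they carry at most $n^2/2+M^2n^{3/2}$ pairs.

\vspace{3mm}
Now choose $c$ so small that the two terms containing $c$ add up to at most $n^2/10$. We obtain
\[
n(n-1)\le\tfrac45n^2+M^2n^{3/2},
\]
which is false for large $n$.
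\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $c\le1/2$ be a constant for which Theorem \ref{thmdir} holds, and let $\La$ be a spectrum of $S$. By Reduction \ref{red}, we have $p\ge3$ and $n<p^2$, and $\La$ satisfies the hypotheses of Theorem \ref{thmdir}.

(a) Suppose that $d(S)\le c\sqrt n$. Then $d(S)<p/2$, so $d(S)\le p-2$. By Proposition \ref{propconn}, a nonzero form of degree $d(S)$ vanishes on $\La-\La$. This contradicts Theorem \ref{thmdir}.

(b) Put $t=\lfloor c\sqrt n/7\rfloor$. If $n$ exceeds a suitable absolute constant $n_0$, then $t\ge c\sqrt n/8$ and $\binom{t+3}{3}>n$. Proposition \ref{propstruct} then gives a surface of degree at most $384/c^2$ and a curve of degree at most $4\sqrt n/c$. If $n\le n_0$, then $S$ is covered by $n_0$ planes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbox}]
Every point of $S$ is an isolated common zero of the three equations. By Lemma \ref{lemCB} with $Z=S$ and $w=1$, some polynomial of degree at most $c\sqrt{|S|}$ has a nonzero sum over $S$. So $S$ tiles by Theorem \ref{thmmain}(a). For the last statement, use the polynomials $\prod_{a\in A_i}(x_i-a)$.
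\end{proof}

\section{Appendix}

We first check that Theorem \ref{thmdir} is sharp.

\begin{prop}
Let $L\ge2$ and $p\ge L^2$. The set $S=\{1,\dots,L\}^3\subseteq\F^3$ satisfies the hypotheses of Theorem \ref{thmdir}, and a nonzero form of degree at most $4\sqrt{|S|}$ vanishes on $S-S$.
\end{prop}

\begin{proof}
Put $n=L^3$. A line contains at most $L$ points of $S$ and a plane at most $L^2$, so the hypotheses hold. We have $|S-S|<8n$, while the forms of degree $\lfloor4\sqrt n\rfloor$ make up a space of dimension greater than $8n$.
\end{proof}

\begin{rem}
The bound on collinear points is also of the right order. In characteristic zero, the difference set of $\{1,\dots,L\}^2\times\{1,\dots,m\}$ lies in the union of fewer than $4L^2=4n/m$ planes through the third axis. This number is $o(\sqrt n)$ when $m/\sqrt n\to\infty$.
\end{rem}

\begin{rem}
The conclusions of Theorem \ref{thmmain} are not contradictory in themselves. For $p\ge5$, the two parabolas $\{(x,x^2,z):x\in\F_p,\ z\in\{0,1\}\}$ form a set of $2p$ points of Pompeiu degree at least $(p-1)/2$. By Proposition \ref{propconn}, what remains of Conjecture \ref{con} concerns pairs in which both $S$ and $\La$ have Pompeiu degree greater than $c\sqrt n$. We are not able to exclude all such pairs.
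\end{rem}

\end{document}
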